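\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\Conf}{\mathcal{P}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\ov}{\overline}
\newcommand{\da}{{\downarrow}}
\DeclareMathOperator{\core}{core}

\title{Conflicts in Categories of Reversible Patches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  In the theory of patches of Mimram and Di Giusto, merging is a pushout, and
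  files with conflicts are the objects of the free finite conservative
  cocompletion of the category of files. Their main theorem states that, when
  patches may both insert and delete lines, this cocompletion consists of finite
  labeled sets with a transitive relation. We show that this statement is false,
  and that the correct objects are finite labeled sets with an arbitrary
  irreflexive relation. We deduce this from a general theorem, which
  characterizes the colimits and describes the cocompletion of every inverse
  category with finite hom-sets. The description becomes simpler exactly when the
  idempotent completion has coequalizers. It then yields explicit categories of
  conflicts for all hereditary classes of finite relational structures, including
  trees and file systems. In general, no finite list of colimits suffices to
  present the cocompletion, even for a finite category.
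\end{abstract}

\section{Introduction}

A version control system has to combine changes which were made independently to
a document, and to represent the outcome when these changes disagree. Mimram and
Di Giusto~\cite{MDG} proposed to derive both operations from universal
properties. Files and patches form a category~$\Lin$, and the merge of two
patches is their pushout. Files with conflicts are obtained by freely adding the
missing finite colimits while keeping those which exist. The difficulty is to say
what the resulting category is.

For patches which only insert lines, the answer given in~\cite[Section~4]{MDG} is
the category of finite sets with a transitive relation. Transitivity comes from
the fact that $abc$ is the pushout of
\begin{equation}
  \label{eq:span}
  ab\longleftarrow b\longrightarrow bc.
\end{equation}
The main theorem~\cite[Section~6]{MDG} states that deletions can be added by
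keeping the same objects and making the morphisms partial. However, a cocone
on~\eqref{eq:span} may then delete~$b$ and put $c$ before~$a$. We will see that,
for this reason, the proposed category does not have pushouts. The cocompletion
of~$\Lin$ thus remains to be computed. So do those of the categories of multiple
files and of trees, which were left as future work in~\cite{MDG}.

We solve these problems together. In each of them a patch is a partial
isomorphism, which can be read backwards: the base category is an \emph{inverse
category}. For any inverse category with finite hom-sets, we characterize the
colimiting cocones (Theorem~\ref{thm:colimits}) and describe the free finite
conservative cocompletion (Theorem~\ref{thm:main}). No other hypothesis is
needed. For documents given as relational structures, a conflict turns out to be
a finite set with a family of alternative structures on its subsets
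(Theorem~\ref{thm:structures}). In particular, \emph{the cocompletion of~$\Lin$ is
the category of finite labeled sets with an irreflexive relation, and partial
functions preserving labels and relations} (Theorem~\ref{thm:files}).

\medskip\noindent\emph{Related work.}
The question, and the approach through limit-preserving presheaves, are taken
from~\cite{MDG}. Their theorem on insertions alone is neither affected by our
results nor a special case of them. The closest later result that we know of is
due to Tataru~\cite{Tataru}, who showed that posets form the conservative
cocompletion of the simplex category. Both computations are specific to their
base category. Patches were modeled by inverse semigroups by
Jacobson~\cite{Jacobson}, and pushouts of partial inclusions were recently used
by Mori and Hashimoto~\cite{MH} as a correctness criterion for merging syntax
trees. It is well known in graph rewriting that a pushout need not remain one when
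morphisms are made partial~\cite{Kennaway,HH}. Two insertions around a deleted
line also form a familiar obstacle for operational
transformations~\cite{Oster}. Garner and Lin~\cite{GL} construct a cocompletion
of restriction categories, with a different universal property. Finally, our
cells and boundaries are modeled on the Eilenberg--Zilber lemma for simplicial
sets and its generalizations~\cite{BM}.

\medskip\noindent\emph{Plan of the paper.}
Section~\ref{sec:cat} introduces categories of documents.
Section~\ref{sec:towards} recalls the definition of the cocompletion and gives
the counterexample. The general description is proved in
Section~\ref{sec:cocompl} and made concrete for structured documents in
Section~\ref{sec:structured}. Section~\ref{sec:examples} contains examples, and
Section~\ref{sec:concl} some final remarks.

\section{Categories of documents and patches}
\label{sec:cat}

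A category is \emph{inverse} when every morphism $f:A\to B$ admits a unique
$f^\circ:B\to A$ such that $ff^\circ f=f$ and $f^\circ ff^\circ=f^\circ$.

\begin{definition}
  A \emph{category of documents} is an essentially small inverse category~$\C$
  with finite hom-sets. Its objects are \emph{documents} and its morphisms are
  \emph{patches}.
\end{definition}

\begin{example}
  Fix a non-empty set of labels. The category $\Lin$ of~\cite{MDG} has as objects
  the finite sequences of labeled lines, and as morphisms the strictly
  increasing partial functions preserving labels. It is a category of documents,
  $f^\circ$ being the inverse partial function. A finite inverse monoid is a
  category of documents. So is any full subcategory of a category of documents,
  such as the one formed by the documents which are valid for some grammar.
\end{example}

We use the following standard facts on inverse categories~\cite{CL}. We have
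$f^{\circ\circ}=f$ and $(fg)^\circ=g^\circ f^\circ$. The idempotents on an object
commute and satisfy $e^\circ=e$; we write $e\leq e'$ when $e=ee'$. The idempotent
$\ov f=f^\circ f$ represents the domain of definition of~$f$, and for $e$
idempotent we have
\begin{equation}
  \label{eq:restr}
  f\ov f=f,\qquad \ov{fe}=\ov fe,\qquad \ov{fg}\leq\ov g,\qquad
  \ov fg=g\,\ov{fg},\qquad ff^\circ g=g\,\ov{f^\circ g}.
\end{equation}
A morphism $m$ is \emph{total} when $\ov m=1$. It is then a split monomorphism.
If $fg$ is total, then so is~$g$.

From now on, $\C$ is a category of documents. Since a part of a document need not
be a document, we also consider the idempotent completion~$\K$ of~$\C$, whose
objects we call \emph{fragments}. It is again a category of documents. Every
fragment has a total morphism to a document, and every idempotent of~$\K$ is of
the form $mm^\circ$ with $m$ total. An idempotent is \emph{proper} when it is not
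an identity. The \emph{size} $|S|$ of a fragment is its number of idempotents. If
$m:T\to S$ is total and not invertible, then $e\mapsto mem^\circ$ injects the
idempotents of~$T$ into the proper ones of~$S$, so that $|T|<|S|$.

\medskip\noindent\emph{Cells and boundaries.}
Presheaves on $\C$ and on $\K$ form equivalent categories, which we identify. An
element $x\in X(S)$ of a presheaf is said to have \emph{shape}~$S$. We identify
it with a morphism $yS\to X$, where $y$ is the Yoneda embedding, and write $xg$
for $X(g)(x)$. The idempotents $e$ with $xe=x$ are closed under products, so
there is a least one, the \emph{support} of~$x$. We call $x$ a \emph{cell} when
its support is the identity. If the support of $x$ is $mm^\circ$ with $m$ total,
then $xm$ is a cell and $x=(xm)m^\circ$. If $xg$ is a cell then $g$ is total, and
the cells of $yA$ are exactly the total morphisms to~$A$. Two cells are
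\emph{isomorphic} when they differ by an isomorphism of their shapes.

The \emph{boundary} $\partial S\subseteq yS$ consists of the morphisms $g$ with
$gg^\circ\neq1$. It is generated by the proper idempotents, and also by the
non-invertible total morphisms to~$S$. We write $x\approx x'$ when two elements
of shape $S$ agree on~$\partial S$, that is, when $xe=x'e$ for all proper~$e$.
Equivalently, $xm=x'm$ for all non-invertible total~$m$. These equations involve
only shapes smaller than~$S$, and all our inductions on size rely on this.
Notice that
\begin{equation}
  \label{eq:degenerate}
  \text{if $x\approx x'$ and neither is a cell, then $x=x'$.}
\end{equation}
Indeed, if $x=xe$ and $x'=x'e'$ with $e$ and $e'$ proper, then
$x=x'e=x'ee'=xe'=x'$.

\begin{definition}
  A fragment $S$ is
  \begin{itemize}
  \item \emph{irreducible} if it has a greatest proper idempotent, written
    $\varepsilon_S$,
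  \item \emph{covered} if, for every fragment $B$, every morphism
    $\partial S\to yB$ has at most one extension to $yS$,
  \item \emph{determined} if every such morphism has exactly one extension,
  \item \emph{essential} if it is not determined.
  \end{itemize}
  The \emph{core} of a fragment $A$ is the subpresheaf $\core A\subseteq yA$
  generated by the total morphisms $S\to A$ with $S$ essential.
\end{definition}

An irreducible fragment is not covered, since $1\approx\varepsilon_S$. In~$\Lin$,
files with one line are irreducible. Files with two lines are covered but
essential, because the lines can be exchanged. All other files are determined.

\begin{lemma}
  \label{lem:twist}
  If $S$ is not covered, there is an endomorphism $t\neq1$ of $S$ such that
  $th=h$ for every $h\in\partial S$.
\end{lemma}
\begin{proof}
  Take distinct $f,g:S\to B$ with $f\approx g$. By~\eqref{eq:degenerate} we can
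  suppose $f$ total. Then $t=f^\circ g$ satisfies $t\approx1$. If $t=1$, we get
  $f=ff^\circ g=g\,\ov t=g$.
\end{proof}

A presheaf is \emph{finite} when it is generated by finitely many elements.

\begin{lemma}
  \label{lem:finite}
  A presheaf is finite if and only if it has finitely many cells up to
  isomorphism, if and only if it is the colimit of $yD$ for a finite diagram $D$
  in~$\C$. In particular, a finite presheaf has finitely many subpresheaves, all
  of them finite.
\end{lemma}
\begin{proof}
  A presheaf is generated by its cells. If it is generated by elements $x_i$, its
  cells are of the form $x_ig$ with $g$ total, and $g$ is determined up to
  isomorphism by $gg^\circ$. This proves the first equivalence.

  A finite colimit of representables is clearly finite. Conversely, let $X$ have
  finitely many generators $x_i\in X(A_i)$. We can take the $A_i$ to be
  documents, since fragments are retracts of documents. It suffices to show that
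  every relation $x_ig=x_jh$ follows from the finitely many relations whose shape
  is one of the~$A_k$. The relations $x_igg^\circ=x_jhg^\circ$ and
  $x_jh\ov gh^\circ=x_jhh^\circ$ hold in $X$ and have such shapes. Composing them
  with $g$ and $h$ respectively gives $x_ig=x_jh\ov g=x_jh$.
\end{proof}

\section{Towards a category of conflicting documents}
\label{sec:towards}

\begin{definition}
  The \emph{free finite conservative cocompletion} of $\C$ is a finitely
  cocomplete category $\Conf(\C)$ with a full and faithful functor
  $\C\to\Conf(\C)$ preserving the finite colimits which exist in~$\C$, and having
  the following property. Any functor from $\C$ to a finitely cocomplete category
  which preserves these colimits extends, in an essentially unique way, to a
  functor on $\Conf(\C)$ preserving finite colimits.
\end{definition}

We call a presheaf \emph{continuous} when it sends the finite colimits which
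exist in $\C$ to limits in~$\Set$. As in~\cite{MDG}, our starting point is a
theorem of Kelly~\cite[Theorem~6.23]{Kelly}.

\begin{theorem}
  \label{thm:kelly}
  The continuous presheaves form a full reflective subcategory of the category of
  presheaves. The category $\Conf(\C)$ is the closure of the representables under
  finite colimits in this subcategory.
\end{theorem}

A cocone from a diagram $D$ to $A$ is the same as a morphism $u:X\to yA$, where
$X$ is the colimit of~$yD$. We say that a morphism $u:X\to yA$ is
\emph{universal} when every morphism $X\to yB$ factors uniquely through it. Here
$B$ may range over documents or, equivalently, over their retracts, the
fragments. Colimiting cocones correspond to universal morphisms. By
Lemma~\ref{lem:finite}, a presheaf $P$ is therefore continuous exactly when, for
every universal $u:X\to yA$ with $X$ finite and $A$ a document, every morphism
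$X\to P$ factors uniquely through~$u$.

Let $\mathcal T$ be the category of finite labeled sets with a transitive
relation~$<$, whose morphisms are the partial functions preserving labels and $<$
where they are defined. The main theorem of~\cite{MDG} asserts that
$\Conf(\Lin)$ is~$\mathcal T$. In the next proof, $a$, $b$ and $c$ name three
lines, whose labels may coincide.

\begin{proposition}
  \label{prop:counter}
  The span~\eqref{eq:span} has no pushout in $\mathcal T$, nor in~$\Lin$. In
  particular, $\mathcal T$ is not finitely cocomplete, and is not equivalent to
  $\Conf(\Lin)$.
\end{proposition}
\begin{proof}
  Suppose that $i:ab\to M$ and $j:bc\to M$ form a pushout. The cocone to $abc$ is
  total and factors through~$M$, so $i$ and $j$ are total. From
  $i(a)<i(b)=j(b)<j(c)$ we get $i(a)<j(c)$. There is also a cocone to the
  file~$ca$, which deletes $b$ and keeps the other two lines. The induced
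  morphism $M\to ca$ sends $i(a)$ to $a$ and $j(c)$ to~$c$, and so does not
  preserve~$<$.
\end{proof}

The error lies in~\cite[Appendix~D]{MDG}, where the diagrams which present a file
as a chain of two-line files are claimed to keep their colimit when deletions are
added.

\section{A cocompletion of documents and patches}
\label{sec:cocompl}

A colimit can discard part of a diagram. For instance, the coequalizer in $\Lin$
of the two total morphisms $a\to aa$ is the empty file, because a patch can only
identify two lines by deleting both. The following definition isolates this
phenomenon.

\begin{definition}
  A cell $x$ of a presheaf $X$ is \emph{pinched} if $x=zm=zm'$ for some element
  $z$ of $X$ and distinct total morphisms $m,m'$. Given $u:X\to yA$, an element
  $x$ is \emph{kept} if $x\,\ov{u(x)}=x$. A \emph{bud} is a cell $x$ of
  irreducible shape~$S$ such that $\ov{u(x)}=\varepsilon_S$. We say that $X$ is
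  \emph{knotted} (over~$A$) if it has a bud and all its buds are pinched in~$X$.
\end{definition}

In $\Lin$, a bud is a line of $X$ deleted by~$u$. A bud is never kept.
By~\eqref{eq:restr}, the formula $\rho(x)=x\,\ov{u(x)}$ defines an idempotent
endomorphism of~$X$ with $u\rho=u$. Its fixed points are the kept elements, which
thus form a subpresheaf.

Given a presheaf $P$ and an element $a\in P(A)$, we define
\[
  P_a=\{(p,g)\mid p\,\ov g=ag\}\ \subseteq\ P\times yA.
\]
This is a subpresheaf by~\eqref{eq:restr}. Buds in its subpresheaves are always
taken with respect to the second projection.

\begin{definition}
  \label{def:conditions}
  A presheaf $P$ is
  \begin{enumerate}
  \item \emph{reduced} if, whenever $x\approx xe$ for a cell $x\in P(S)$ and a
    proper idempotent~$e$, the fragment $S$ is irreducible and $e=\varepsilon_S$,
  \item \emph{separated} if $x\approx x'$ implies $x=x'$ for elements of covered
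    shape,
  \item \emph{filled} if every morphism $\core A\to P$, with $A$ a document,
    extends to~$yA$,
  \item \emph{unknotted} if, for every document $A$ and $a\in P(A)$, no finite
    subpresheaf of $P_a$ is knotted.
  \end{enumerate}
\end{definition}

We are going to show that these four conditions characterize continuous
presheaves. We first check them on representables. A presheaf $P$ is
\emph{regular} when each of its cells is a monomorphism $yS\to P$.
Representables are regular, and they are separated by definition.

\begin{lemma}
  \label{lem:regular}
  A regular presheaf $P$ is reduced, and no subpresheaf of any $P_a$ is knotted.
\end{lemma}
\begin{proof}
  If $x$ is a monomorphism and $x\approx xe$, then $e'=ee'$ for every
  proper~$e'$. Hence $P$ is reduced. Suppose that $zm=zm'$ is a cell, and write
  $z=z'k^\circ$ with $z'$ a cell. The morphisms $k^\circ m$ and $k^\circ m'$ are
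  equal and total, so $m=kk^\circ m=kk^\circ m'=m'$. Thus $P$ has no pinched cell.
  If $(p,g)$ is a bud of shape~$S$, then $p$ is a cell, since otherwise
  $\varepsilon_S$ would fix both $p$ and~$g$. No bud can therefore be pinched.
\end{proof}

\begin{lemma}
  \label{lem:core}
  Let $P$ be a separated presheaf and $A$ a fragment.
  \begin{enumerate}
  \item[(i)] If $\core A\subseteq J\subseteq yA$, two morphisms $J\to P$ which
    agree on $\core A$ are equal.
  \item[(ii)] If every morphism $\partial S\to P$ with $S$ determined extends to
    $yS$, then every morphism $\core A\to P$ extends to $yA$.
  \end{enumerate}
  In particular, the inclusion $\core A\to yA$ is universal.
\end{lemma}
\begin{proof}
  (i) We show that the two morphisms agree on $g\in J(S)$, by induction on~$|S|$.
  By induction they agree on $ge$ for every proper~$e$, which settles the case
  where $g$ is not total. If $g$ is total, then either $g\in\core A$, or $S$ is
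  covered and we use separation.

  (ii) Suppose the morphism is already extended to $J\neq yA$. Choose $m:S\to A$
  outside~$J$ with $|S|$ minimal. Then $m$ is total, $S$ is determined, and
  $mg\in J$ holds exactly for $g\in\partial S$. Since $m$ is a monomorphism, the
  union of $J$ and the image of $m$ is the pushout of
  $J\leftarrow\partial S\to yS$, so the morphism extends to it. We reach $yA$ in
  finitely many steps.
\end{proof}

\noindent\emph{Colimits of documents.}
We now determine which cocones are colimiting.

\begin{proposition}
  \label{prop:necessary}
  A universal morphism $u:X\to yA$, with $A$ a fragment, satisfies:
  \begin{enumerate}
  \item[(a)] every bud is pinched,
  \item[(b)] every total $m:S\to A$ with $S$ essential has at least one preimage,
  \item[(c)] every total $m:S\to A$ with $S$ not covered has at most one preimage.
  \end{enumerate}
\end{proposition}
\begin{proof}
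  (a) Let $x\in X(S)$ be a bud which is not pinched, and write
  $\varepsilon=\varepsilon_S$. We build a cocone which keeps~$x$. Define
  $v:X\to yS$ by $v(z)=u(x)^\circ u(z)$. For each element~$z$, there is at most
  one morphism $m$ with $zm=x$, since such a morphism is total. We can thus set
  \[
    w(z)=
    \begin{cases}
      m^\circ&\text{if $zm=x$,}\\
      v(z)&\text{if there is no such $m$.}
    \end{cases}
  \]
  In the first case, $h=v(z)$ satisfies $\varepsilon h=h$ and $hm=\varepsilon$,
  whence
  \begin{equation}
    \label{eq:v}
    v(z)=(hm)(hm)^\circ h=hmm^\circ\ov h=hmm^\circ=\varepsilon m^\circ.
  \end{equation}
  We check that $w(zg)=w(z)g$, in three cases.
  \begin{itemize}
  \item If $zgn=x$ for some $n$, then $gn$ is total and
    $w(z)g=n^\circ\ov g=(n\,\ov{gn})^\circ=n^\circ=w(zg)$.
  \item Suppose there is no such $n$, but $zm=x$. Then $g^\circ m$ is not total,
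    since otherwise $zg(g^\circ m)=zm=x$. Hence
    $g^\circ m=g^\circ m\varepsilon$, and by~\eqref{eq:v} we get
    $w(z)g=m^\circ g=\varepsilon m^\circ g=v(zg)=w(zg)$.
  \item In the remaining case, both sides are $v(z)g$.
  \end{itemize}
  So $w:X\to yS$ is a morphism. It does not factor through~$u$, because $w(x)=1$
  while $u(x)$ is not total. This is a contradiction.

  (b) Let $m:S\to A$ be total and outside the image of~$u$. We show that $S$ is
  determined. The morphism $v=m^\circ u:X\to yS$ takes its values in
  $\partial S$: if $v(z)^\circ=u(z)^\circ m$ were total, we would have
  $u(zv(z)^\circ)=u(z)u(z)^\circ m=m$. Consequently, if $k\approx k':S\to B$ then
  $km^\circ u=k'm^\circ u$. By universality $km^\circ=k'm^\circ$, so $k=k'$.
  This shows that the source of any total morphism outside the image of $u$ is
  covered.

  Now let $h:\partial S\to yB$. There is $k:A\to B$ with $hv=ku$. We claim that
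  $kmn=h(n)$ for every non-invertible total $n:T\to S$, so that $km$ extends~$h$.
  We use induction on~$|T|$. If $mn=u(x)$ for some~$x$, then $n=v(x)$ and the
  claim holds. Otherwise $T$ is covered, as we just saw, and $kmn\approx h(n)$ by
  induction.

  (c) Suppose that $u(x)=u(x')=m$ with $x\neq x'$. Put $v=m^\circ u$, take $t$ as
  in Lemma~\ref{lem:twist}, and set
  \[
    w(z)=
    \begin{cases}
      t\,v(z)&\text{if $z\,v(z)^\circ=x$,}\\
      v(z)&\text{otherwise.}
    \end{cases}
  \]
  If $v(z)g\in\partial S$, then $w(zg)$ and $w(z)g$ are both equal to $v(z)g$.
  Otherwise $g^\circ v(z)^\circ$ is total, so
  $zg\,v(zg)^\circ=zgg^\circ v(z)^\circ=z\,v(z)^\circ$. The same clause then
  applies to $z$ and to~$zg$. Thus $w$ is a morphism. It does not factor
  through~$u$, because $w(x)=t$ and $w(x')=1$.
\end{proof}

\begin{lemma}
  \label{lem:factor}
  Let $u:X\to yA$ satisfy (a), (b) and (c), with $X$ finite and $A$ a document.
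  Let $P$ satisfy the four conditions of Definition~\ref{def:conditions}. Then
  every $f:X\to P$ factors uniquely through~$u$.
\end{lemma}
\begin{proof}
  We first show that $f(x)=f(x')$ whenever $x,x'\in X(S)$ are kept and
  $u(x)=u(x')$. By induction on $|S|$, we have $f(x)e=f(x')e$ for all proper~$e$.
  If $u(x)$ is not total, take $e=\ov{u(x)}$. If it is total, use separation when
  $S$ is covered, and (c) when it is not.

  It follows that $f\rho=f'u$ for a morphism $f':J\to P$, where $J$ is the image
  of~$u$. By~(b), $J$ contains $\core A$. Since $P$ is filled,
  Lemma~\ref{lem:core}(i) shows that $f'$ has a unique extension $a:yA\to P$. Any
  factorization of $f$ through $u$ extends~$f'$, so it only remains to prove that
  $f\rho=f$.

  The equation $f\rho=au$ says that the image $Y$ of $(f,u):X\to P\times yA$ lies
  in~$P_a$. A preimage of a bud of $Y$ is a bud of~$X$. By~(a), every bud of $Y$
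  is therefore pinched in~$Y$. As $Y$ is finite and $P$ is unknotted, $Y$ has no
  bud.

  Suppose that some $(p,g)\in Y(S)$ is not kept, that is $p\neq p\,\ov g$, and
  choose it with $|S|$ minimal. Then $\ov g$ is proper. For every proper~$e$ the
  element $(pe,ge)$ is kept, which means that $pe=p\,\ov ge$. Thus
  $p\approx p\,\ov g$, and $p$ is a cell by~\eqref{eq:degenerate}. Since $P$ is
  reduced, $S$ is irreducible and $\ov g=\varepsilon_S$. So $(p,g)$ is a bud, a
  contradiction. All the elements of $Y$ are therefore kept, and $f\rho=f$.
\end{proof}

\begin{theorem}
  \label{thm:colimits}
  For any presheaf $X$ and fragment $A$, a morphism $X\to yA$ is universal if and
  only if it satisfies (a), (b) and (c).
\end{theorem}
\begin{proof}
  Necessity is Proposition~\ref{prop:necessary}. For sufficiency, apply
  Lemma~\ref{lem:factor} with $\K$ in place of~$\C$ and $P=yB$, which satisfies
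  the four conditions by Lemmas~\ref{lem:regular} and~\ref{lem:core}. Finiteness
  of $X$ served only to ensure that $Y$ is not knotted, and here this holds by
  Lemma~\ref{lem:regular}.
\end{proof}

\noindent\emph{Continuous presheaves.}
Continuity only refers to colimits which are documents. The next lemma allows us
to use some colimits which are fragments.

\begin{lemma}
  \label{lem:section}
  Let $u:X\to yS$ be universal, with $X$ finite and $S$ a fragment, and let $s$
  be a section of~$u$. Every morphism $f$ from $X$ to a continuous presheaf
  satisfies $f=fsu$.
\end{lemma}
\begin{proof}
  Choose a total $i:S\to A$ with $A$ a document. Let $X'$ be the pushout of $s$
  and~$i$, and let $u':X'\to yA$ be the split epimorphism induced by $iu$ and the
  identity. A morphism $X'\to yB$ is a pair $(h,k)$ with $hs=ki$. Since $h$
  factors through~$u$, we have $h=hsu=kiu$, so this pair is~$ku'$. Hence $u'$ is
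  universal. By continuity, the pair $(f,fsi^\circ)$ is of the form $au'$. Thus
  $f=aiu$, and $fsu=f$.
\end{proof}

\begin{proposition}
  \label{prop:continuous}
  A presheaf is continuous if and only if it is reduced, separated, filled and
  unknotted.
\end{proposition}
\begin{proof}
  The conditions are sufficient by Proposition~\ref{prop:necessary} and
  Lemma~\ref{lem:factor}. Conversely, let $P$ be continuous. It is filled because
  $\core A\to yA$ is universal. For $S$ covered, the codiagonal
  $yS\sqcup_{\partial S}yS\to yS$ is universal and has a section, so $P$ is
  separated by Lemma~\ref{lem:section}.

  Let $e=mm^\circ$, with $m:T\to S$ total, be a proper idempotent which is not
  the greatest one. Let $X$ be the quotient of $yS$ identifying $h$ with $eh$ for
  $h\in\partial S$. Morphisms out of $X$ correspond to elements $x$ of shape $S$
  with $x\approx xe$. The morphism $m^\circ$ induces $u:X\to yT$, with a section
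  induced by~$m$. If $k:S\to B$ satisfies $k\approx ke$, then $k$ is not total
  because $yB$ is reduced, so $k=ke=kmm^\circ$ by~\eqref{eq:degenerate}. Hence $u$
  is universal. By Lemma~\ref{lem:section}, $x\approx xe$ implies $x=xe$ in~$P$,
  so that $x$ is not a cell. Thus $P$ is reduced.

  Finally, let $Y\subseteq P_a$ be finite with all its buds pinched. Let $Y'$ be
  the union of $Y$ and the image of $s:yA\to P_a$, $g\mapsto(ag,g)$. The new
  elements are kept, so the second projection $u:Y'\to yA$ satisfies~(a). The
  only preimage of a total $m$ is $(am,m)$, which gives (b) and~(c). So $u$ is
  universal by Theorem~\ref{thm:colimits}. Lemma~\ref{lem:section}, applied to
  the first projection, gives $p=ag=p\,\ov g$ for all $(p,g)\in Y$. Hence $Y$ has
  no bud, and $P$ is unknotted.
\end{proof}

Being reduced, separated or unknotted passes to subpresheaves. By
Lemma~\ref{lem:core}(i), a subpresheaf $Q$ of a continuous presheaf $P$ is thus
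continuous exactly when it contains every $a\in P(A)$, with $A$ a document, such
that $a(\core A)\subseteq Q$. Every subpresheaf $X\subseteq P$ is therefore
contained in a least filled one, written $\langle X\rangle$. We say that $P$ is of
\emph{finite type} when $P=\langle X\rangle$ for some finite~$X$.

\begin{theorem}
  \label{thm:main}
  Let $\C$ be any essentially small inverse category with finite hom-sets. Its
  free finite conservative cocompletion $\Conf(\C)$ is equivalent to the full
  subcategory of presheaves which are reduced, separated, filled, unknotted and
  of finite type.
\end{theorem}
\begin{proof}
  By Theorem~\ref{thm:kelly} and Proposition~\ref{prop:continuous}, we have to
  show that the presheaves of finite type are the closure of the representables
  under finite colimits of continuous presheaves.

  Representables are of finite type. Let $P$ be a finite colimit of presheaves
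  $P_i=\langle X_i\rangle$ with $X_i$ finite, and let $X\subseteq P$ be the union
  of the images of the~$X_i$. The preimage of $\langle X\rangle$ in $P_i$ is
  filled and contains~$X_i$, so it is~$P_i$. The colimiting cocone thus factors
  through $\langle X\rangle$, which forces $\langle X\rangle=P$.

  Conversely, let $P=\langle X\rangle$ with $X$ finite. We show that any morphism
  from $X$ to a continuous presheaf $Q$ extends uniquely to~$P$. Then $P$ is the
  reflection of~$X$, and is a finite colimit of representables by
  Lemma~\ref{lem:finite}. The equalizer of two extensions is filled by
  Lemma~\ref{lem:core}(i), which gives uniqueness. For existence, take a maximal
  extension $f:Y\to Q$ with $X\subseteq Y\subseteq P$. It is enough to show that
  $Y$ is filled.

  Let $a\in P(A)$ satisfy $a(\core A)\subseteq Y$, and put $J=a^{-1}(Y)$. Since $Q$
  is filled and separated, there is $b\in Q(A)$ with $bg=f(ag)$ for all $g\in J$.
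  We claim that $ag=ag'$ implies $bg=bg'$, for $g,g':S\to A$. By induction on
  $|S|$ we have $bg\approx bg'$. This suffices if $S$ is covered and,
  by~\eqref{eq:degenerate}, if neither $g$ nor $g'$ is total. In the remaining
  case one of them lies in $\core A$, so both lie in~$J$ and $bg=f(ag)=bg'$.
  Hence $ag\mapsto bg$ extends $f$ to the union of $Y$ and the image of~$a$. By
  maximality, $a\in Y$.
\end{proof}

\begin{remark}
  Theorem~\ref{thm:colimits} holds for diagrams of any size. The same proofs
  therefore show that the presheaves sending \emph{all} small colimits to limits
  are those of Definition~\ref{def:conditions}, with the word ``finite'' removed
  from the last condition. This describes the conservative cocompletion under all
  colimits, in the sense of~\cite{Tataru}.
\end{remark}

\section{Handling structured documents}
\label{sec:structured}

For the usual kinds of documents, the first and last conditions of
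Definition~\ref{def:conditions} can be replaced by regularity. We can say exactly
when this happens.

\begin{theorem}
  \label{thm:regular}
  All the objects of $\Conf(\C)$ are regular if and only if $\K$ has
  coequalizers. In this case, $\Conf(\C)$ is equivalent to the category of
  finite, regular, separated and filled presheaves.
\end{theorem}
\begin{proof}
  Given $g,g':S\to Z$, let $E$ be the set of idempotents $e$ on $Z$ with
  $eg=eg'$. It is downward closed, and $kg=kg'$ holds exactly when $\ov k\in E$.
  So $g$ and $g'$ have a coequalizer if and only if $E$ has a greatest element
  $mm^\circ$, with $m$ total, and the coequalizer is then~$m^\circ$.

  Suppose that $\K$ has coequalizers, and let $z$ be a cell of a continuous
  presheaf with $zg=zg'$. The morphism $m^\circ$ induces a universal morphism out
  of the coequalizer of $g$ and $g'$ in presheaves, with a section induced
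  by~$m$. Lemma~\ref{lem:section} gives $z=zmm^\circ$. Hence $mm^\circ=1$ and
  $g=g'$, so $z$ is a monomorphism.

  Conversely, suppose that the objects of $\Conf(\C)$ are regular, and let
  $g,g'$ be given. The power $(yZ)^E$ is continuous, and its element
  $z=(e)_{e\in E}$ satisfies $zg=zg'$. The support $mm^\circ$ of $z$ is an upper
  bound of~$E$. The cell $zm$ lies in a subpresheaf of finite type, so it is a
  monomorphism. From $(zm)m^\circ g=(zm)m^\circ g'$ we get $mm^\circ\in E$.

  In view of Theorem~\ref{thm:main} and Lemma~\ref{lem:regular}, it remains to
  show that a regular $P=\langle X\rangle$, with $X$ finite, is finite. Consider
  the elements $p$ such that every cell $pg$ of essential shape lies in~$X$. They
  form a subpresheaf containing~$X$. It is filled, because $g\in\core A$ whenever
  $ag$ is a cell of essential shape. So all the cells of $P$ of essential shape
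  lie in~$X$. If $z\in P(Z)$ is a cell and $m$ is total, then $zm$ is a
  monomorphism, hence a cell. It follows that $z(\core Z)\subseteq X$.

  If two cells satisfy $z(\core Z)=z'(\core Z')$, we obtain an isomorphism
  $\core Z\to\core Z'$ over~$P$. By Lemma~\ref{lem:core}, it extends to an
  isomorphism $\varphi:Z\to Z'$, and $z'\varphi=z$. Since $X$ has finitely many
  subpresheaves, $P$ has finitely many cells up to isomorphism.
\end{proof}

We now remove presheaves from the description. Consider a signature of relations
of positive arities, containing a binary symbol~$\prec$. Let $\D$ be a non-empty
class of finite structures in which $\prec$ is a strict partial order. We read
$x\prec x'$ as ``deleting $x$ forces the deletion of~$x'$'', and write $\da x$ for
the down-set generated by~$x$. We suppose that $\D$ is \emph{hereditary}: it is
closed under isomorphisms and under restriction to down-sets. A patch $A\to B$ is
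an isomorphism from a down-set of $A$ onto a down-set of~$B$.

This defines a category of documents, also written~$\D$. Its idempotents are the
identities of down-sets, and they split. The sets $E$ of the previous proof are
closed under unions, including the empty one, so $\D$ has coequalizers. A
document is irreducible when it has a greatest element. Any other document is the
union of its proper down-sets, and is thus covered.

\begin{definition}
  \label{def:conflict}
  A \emph{conflict} over $\D$ consists of a finite set $V$ and a finite set
  $\Sigma$ of documents, whose underlying sets are subsets of~$V$, such that
  \begin{enumerate}
  \item $\Sigma$ is closed under restriction to down-sets,
  \item each $v\in V$ is the greatest element of exactly one member $B_v$ of
    $\Sigma$,
  \item a determined document on a subset of $V$ is in $\Sigma$ as soon as all
    its proper down-sets are.
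  \end{enumerate}
  A partial function from a document $A$ to $V$ is a \emph{chart} if it is an
  isomorphism from a down-set of $A$ onto a member of~$\Sigma$. A \emph{morphism}
  $(V,\Sigma)\to(V',\Sigma')$ is a partial function from $V$ to $V'$ whose
  restriction to each member of $\Sigma$ is a chart.
\end{definition}

\begin{theorem}
  \label{thm:structures}
  For every hereditary class $\D$, the category $\Conf(\D)$ is equivalent to the
  category of conflicts over~$\D$. A document corresponds to its underlying set
  with the family of its down-sets.
\end{theorem}
\begin{proof}
  We use Theorem~\ref{thm:regular}. For $(V,\Sigma)$ satisfying the first two
  conditions, the charts form a presheaf~$N$. Its cells are the total charts, and
  it is finite, regular and separated. It is generated by the inclusions
  $\iota_B:B\to V$ for $B\in\Sigma$. Given a morphism $\alpha:N\to N'$ between
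  two such presheaves, put $f(v)=\alpha(\iota_{B_v})(v)$. For $v\in B\in\Sigma$,
  the restriction of $B$ to $\da v$ is~$B_v$. By naturality,
  $\alpha(\iota_B)=f\iota_B$. Morphisms $N\to N'$ are thus exactly the morphisms
  of Definition~\ref{def:conflict}.

  Next, let $P$ be finite, regular and separated. Let $V$ be the set of
  isomorphism classes of its cells of irreducible shape. For $p\in P(A)$, define
  a partial function $[p]$ from $A$ to~$V$, which sends $x$ to the class of the
  restriction of $p$ to $\da x$ when this restriction is a cell. We have
  $[pg]=[p]g$. When $p$ is a cell, it is a monomorphism, so $[p]$ is total and
  injective. In general, the domain of $[p]$ is therefore the support of~$p$.

  We show that $[p]=[p']$ implies $p=p'$, by induction on~$|A|$. Restricting to
  the common support, we can suppose that $p$ and $p'$ are cells. If $A$ is
  irreducible, then $p'=p\varphi$ for an automorphism~$\varphi$, and
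  $[p]\varphi=[p]$ gives $\varphi=1$. Otherwise $A$ is covered, and $p\approx p'$
  by induction. Let $\Sigma$ consist of the structures transported along $[p]$
  for the cells~$p$. It satisfies the first two conditions, and $p\mapsto[p]$ is
  an isomorphism from $P$ to the presheaf of charts.

  It remains to see that $N$ is filled exactly when the third condition holds.
  For $S$ determined we have $\core S\subseteq\partial S$. By
  Lemma~\ref{lem:core}, $N$ is thus filled if and only if every
  $\partial S\to N$ with $S$ determined extends to~$yS$. As $S$ is the union of
  its proper down-sets, such a morphism is a partial function $f$ from $S$ to~$V$
  which is a chart on each proper down-set. It extends exactly when $f$ is a
  chart. If $f$ is not total, its domain is a proper down-set, so it is a chart.
  The third condition says that $f$ is a chart whenever it is total and
  injective.

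  We conclude by showing that a total $f$ is always injective. Suppose that
  $f(x)=f(x')=v$ with $x\neq x'$. No proper down-set contains both elements, so
  $S=\da x\cup\da x'$. Since $S$ has no greatest element, both are maximal. The
  function $f$ maps each of $\da x$ and $\da x'$ isomorphically onto~$B_v$. It is
  injective on $S\setminus\{x'\}$, so this set is $\da x$, and similarly
  $S\setminus\{x\}=\da x'$. Every proper down-set is thus contained in $\da x$ or
  in $\da x'$. Hence $f$ defines a morphism $\partial S\to yB_v$, which has no
  extension because $f$ is not injective. This is impossible, as $S$ is
  determined.
\end{proof}

By the first and third conditions, a document on a subset of $V$ belongs to
$\Sigma$ exactly when all its essential down-sets do. To compute conflicts, it is
thus enough to list the essential documents.

\begin{lemma}
  \label{lem:arity}
  A document $S$ without a greatest element is determined if and only if every
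  total function from $S$ to a document, which is a patch on each proper
  down-set, is a patch. If all relations have arity at most $k\geq2$, a document
  with more than $k$ maximal elements is determined.
\end{lemma}
\begin{proof}
  The first assertion follows from the above description of morphisms
  $\partial S\to N$, applied to $N=yB$. In the second case, any $k$ elements lie
  in a proper down-set. Such a function is therefore injective, and it preserves
  and reflects all relations. Its image is a union of down-sets.
\end{proof}

We can now give the corrected form of the main theorem of~\cite{MDG}.

\begin{theorem}
  \label{thm:files}
  The category $\Conf(\Lin)$ is equivalent to the category whose objects are
  finite labeled sets with an irreflexive relation~$<$, and whose morphisms are
  the label-preserving partial functions $f$ such that $x<x'$ implies
  $f(x)<f(x')$ whenever both are defined.
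\end{theorem}
\begin{proof}
  Files form a hereditary class, with a unary relation for each label, a linear
  order, and $\prec$ empty. By Lemma~\ref{lem:arity}, the essential files are
  those with one or two lines. The one-line members of $\Sigma$ amount to a
  labeling of~$V$, and the two-line members to an arbitrary irreflexive relation.
  The members of $\Sigma$ are then the sequences $v_1\ldots v_n$ with $v_i<v_j$
  for all $i<j$. The description of morphisms follows.
\end{proof}

A finite colimit in this category is computed as follows. Take the colimit in
sets and partial functions, give it the labels and the relation inherited from
the diagram, and remove the elements $x$ with $x<x$. Indeed, a cocone is a partial
function on the colimit of sets which preserves labels and the relation, and it
is necessarily undefined on those elements.

\begin{corollary}
  \label{cor:pushouts}
  Two patches $B\leftarrow A\to C$ have a pushout in $\Lin$ if and only if at
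  least one of them inserts no line.
\end{corollary}
\begin{proof}
  The pushout exists in $\Lin$ exactly when the pushout in $\Conf(\Lin)$ is a
  file. The latter consists of the lines of $A$ kept by both patches and of the
  inserted lines. A line inserted in $B$ is unrelated to a line inserted in~$C$,
  so the relation is not a linear order if both patches insert. If nothing is
  inserted in~$C$, the pushout is a subsequence of~$B$.
\end{proof}

\section{Examples}
\label{sec:examples}

The first four examples are instances of Theorem~\ref{thm:structures}. In each of
them, morphisms of conflicts are the partial functions, defined on a down-set,
which preserve the structure described. For forests, this includes roots and
parents.

\begin{example}
  Take finite sets, with no structure, and partial injections. The essential sets
  are those with one or two elements: a pair is essential because of the constant
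  function to a point. The cocompletion is therefore the category of finite
  simple graphs and partial homomorphisms.
\end{example}

\begin{example}
  \label{ex:xml}
  Model \textsc{xml} documents by labeled forests with a linear order on each set
  of siblings, the roots counting as siblings. Let $\prec$ be the ancestor
  relation, so that deleting a node deletes its subtree. Non-empty forests with
  one leaf are irreducible, and those with three or more leaves are determined.
  Let $S$ have exactly two leaves $x,x'$. If they are siblings, exchanging them
  shows that $S$ is essential. Otherwise, take a function $f$ as in
  Lemma~\ref{lem:arity}. It preserves roots and parents, and it is an embedding
  on every pair other than $\{x,x'\}$. So $f(x)$ and $f(x')$ cannot be equal,
  siblings or comparable, and $S$ is determined. Conflicts are thus the finite
  labeled forests with an arbitrary irreflexive relation on each set of siblings.
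\end{example}

\begin{example}
  A file system is a forest of named directories and files, in which siblings have
  distinct names, and in which the children of a file are its lines, linearly
  ordered. The analysis of Example~\ref{ex:xml} applies with one change. A
  document whose two leaves are entries of the same directory is determined,
  since these are unordered and their names keep them distinct. In a conflict, a
  name may thus occur several times in a directory, and the lines of each file
  carry an irreflexive relation.
\end{example}

\begin{example}
  In the edit model of Tai~\cite{Tai}, the children of a deleted node take its
  place. Leaving relabeling aside, this corresponds to ordered forests with
  $\prec$ empty and the two relations ``ancestor of'' and ``to the left of''. The
  essential forests are those with one or two nodes. Conflicts are finite labeled
  sets with two irreflexive relations, subject to no other condition.
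\end{example}

Our last example shows that the fourth condition of
Definition~\ref{def:conditions} does not follow from the other three, and cannot
be replaced by the preservation of finitely many colimits.

\begin{proposition}
  \label{prop:infinite}
  There is a finite inverse category such that, for any finite family of finite
  colimits in it, some presheaf sends these colimits to limits and is reduced,
  separated and filled, but is not continuous.
\end{proposition}
\begin{proof}
  Take as objects the unlabeled files with $0$, $1$ and $4$ lines. Take as
  morphisms the patches defined on at most one line, together with the identity
  of~$4$. Idempotents split. The object $0$ is determined, $1$ is irreducible, and
  $4$ is covered and essential. For $n\geq3$ and $I\subseteq\mathbb Z/n$, let
  $P_I$ be the presheaf of partial functions to $\mathbb Z/n$ which are either
  defined on at most one line, or equal to one of the tuples
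  \[
    t_i=(i,\ i,\ i+1,\ i+2),\qquad i\in I.
  \]
  Its cells are the element of shape~$0$, the points of $\mathbb Z/n$, and
  the~$t_i$. It is clearly reduced, separated and filled. Put
  $P=P_{\mathbb Z/n}$. For $a$ of shape~$0$, we have $P_a\cong P$, and the buds are
  the points. The point $i$ is pinched by~$t_i$. So $P_a$ is knotted, and $P$ is
  not continuous.

  On the other hand, $P_I$ is continuous when $I$ omits two consecutive elements.
  Indeed, suppose that $Y\subseteq(P_I)_a$ is knotted. Its buds are of the form
  $(i,\emptyset)$. Such a bud can only be pinched by an element $(t_i,g)$ with $g$
  undefined on the first two lines, so $i\in I$. Then $g$ is defined on at most
  one line, and one of $(i+1,\emptyset)$ and $(i+2,\emptyset)$ is again a bud
  of~$Y$. Iterating, we reach one of the two omitted elements, a contradiction.

  Now fix finitely many universal morphisms $u:X\to yA$ with $X$ finite. A
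  morphism $X\to P$, together with any two elements of $P(A)$, involves a number
  of tuples $t_i$ which is bounded independently of~$n$. For $n$ large, these data
  lie in some $P_I$ with $|I|<n/2$, which is continuous. Hence every morphism
  $X\to P$ factors uniquely through~$u$.
\end{proof}

\section{Concluding remarks and future works}
\label{sec:concl}

The universal category of conflicts can be described for every inverse category
of patches with finite hom-sets. For text files, the description has a practical
consequence: by Corollary~\ref{cor:pushouts}, two concurrent insertions always
conflict, however far apart they are. Choosing another category of conflicts does
not help as long as it contains $\Lin$ as a full subcategory, since a full and
faithful functor reflects pushouts.

To merge distant insertions by a pushout, one must therefore change the base
category. A known way to do so is to keep deleted lines as invisible markers, as
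in the tombstones of~\cite{Oster} and in the Pijul system~\cite{Pijul}. The
resulting categories, like those of insertions alone, are not inverse, and our
proofs do not apply to them because a patch cannot discard an arbitrary part of a
document. It would be interesting to know for which hereditary classes their
cocompletions admit a description as simple as
Theorem~\ref{thm:structures}.

\end{document}
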